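\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\usepackage[margin=1.1in]{geometry}
\usepackage[ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{Remark}{Remark}
\newcommand{\EXACT}{\textsc{EXACT}}
\newcommand{\Mod}{\textsc{MOD}}
\newcommand{\qmod}{\lceil n(1-\frac{1}{m})\rceil}
\newcommand{\B}{\{0,1\}}

\begin{document}
\begin{frontmatter}
\title{Tight exact quantum query bounds for $\Mod_m^n$, $\EXACT_{k,l}^n$ and evasive symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact quantum algorithm must be correct with certainty, and the optimal number of queries is known for only a few families of symmetric functions. We develop a method that builds exact algorithms from nonnegative solutions of a linear recurrence, and we use it to prove three conjectures. All our algorithms use the standard Boolean oracle.
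\begin{itemize}
\item Deciding whether an $n$-bit string has Hamming weight $k$ or $l$ takes exactly $\max\{n-k,l\}-1$ queries whenever $l-k\ge2$, as conjectured by Ambainis, Iraids and Nagaj.
\item A symmetric function with any finite output set needs $n$ queries if and only if $0^n$ or $1^n$ shares its value with no other input, as conjectured by Yao and Ye.
\item The Hamming weight modulo $m$ takes exactly $\qmod$ queries. Yao and Ye reached this bound with an oracle that adds modulo $m$. We reach it in the model in which Cornelissen, Mande, Ozols and de Wolf conjectured it.
\end{itemize}
\end{abstract}
\end{frontmatter}

\section{Introduction}
In the query model, an algorithm is charged only for its accesses to the input. The exact quantum query complexity $Q_E(f)$ counts the accesses a quantum algorithm needs in order to compute $f$ without error. We study total symmetric functions, whose value on $x\in\B^n$ depends only on the Hamming weight $|x|$. Each such function that is not constant needs $n$ classical queries, so $Q_E(f)$ alone determines the quantum advantage.

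\subsection{Related work}
Parity has complexity $\lceil n/2\rceil$, while AND and OR have complexity $n$ \cite{BBC01}. Ambainis, Iraids and Smotrovs \cite{AIS13} determined the complexity of threshold functions and of testing for a single weight. Recently, two groups proved that $Q_E(f)\ge\lceil n/2\rceil$ for every nonconstant symmetric Boolean function \cite{XXZW26,YHLZ26}.

Let $\Mod_m^n(x)=|x|\bmod m$. Cornelissen, Mande, Ozols and de Wolf \cite{CMOW21} proved
\begin{equation}\label{eq:lbmod}
Q_E(\Mod_m^n)\ge\left\lceil n\left(1-\tfrac1m\right)\right\rceil\qquad(1<m\le n),
\end{equation}
and gave a matching algorithm when $m$ has no prime factor other than 2 and 3.
\begin{conjecture}[\cite{CMOW21}]\label{con:mod}
Equality holds in \eqref{eq:lbmod} for all $1<m\le n$.
\end{conjecture}
Yao and Ye \cite{YY25} attained the bound for every $m$ with a different oracle, which adds $x_i$ to a register modulo $m$. Their algorithm uses one query to create a phase $\omega^{x_i}$, where $\omega$ is an $m$-th root of unity. One Boolean query cannot do this for nonreal $\omega$, because the states it produces on two inputs have a real inner product. The direct simulation doubles the number of queries. To our knowledge, Conjecture \ref{con:mod} has therefore remained open for the Boolean oracle when $m$ has a prime factor greater than 3.

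A function on $n$ bits is \emph{evasive} if $Q_E(f)=n$. Among Boolean-valued functions, only AND and the functions isomorphic to it are evasive \cite{AGZ15}. For a symmetric function $f(x)=F(|x|)$ with any output set, Yao and Ye showed that $f$ is not evasive if $F(0)=F(s)$ and $F(n)=F(n-s)$ for a common $s\ge1$. They conjectured that the two distances need not agree.
\begin{conjecture}[\cite{YY25}]\label{con:ev}
A symmetric function $f(x)=F(|x|)$ is evasive if and only if $F(0)\ne F(w)$ for all $w>0$, or $F(n)\ne F(w)$ for all $w<n$.
\end{conjecture}

For $0\le k<l\le n$, the function $\EXACT_{k,l}^n$ accepts $x$ if and only if $|x|\in\{k,l\}$. Ambainis, Iraids and Nagaj \cite{AIN17} proved
\begin{equation}\label{eq:lbkl}
\max\{n-k,l\}-1\le Q_E(\EXACT_{k,l}^n)\le\max\{n-k,l\}+1.
\end{equation}
\begin{conjecture}[\cite{AIN17}]\label{con:kl}
The lower bound in \eqref{eq:lbkl} is tight whenever $l-k\ge2$.
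\end{conjecture}
They settled the gaps $l-k\in\{2,3\}$. Yao and Ye \cite{YY25} added the cases $k=0$ and $(k,l)=(1,n-1)$.

\subsection{Our contribution}
We prove all three conjectures for the Boolean oracle. Table \ref{tab} compares our results with earlier work.

\begin{table}[h]
\caption{Earlier results and the results of this paper}\label{tab}
\centering
\begin{tabular}{|l|p{6cm}|p{4.4cm}|}
\hline
Problem & Previously settled & This paper\\
\hline
$\Mod_m^n$ & $m=2^a3^b$ \cite{CMOW21}; all $m$ with a modulo-$m$ oracle \cite{YY25} & all $m$, Boolean oracle (Theorem \ref{th:mod})\\
\hline
Evasiveness & Boolean output \cite{AGZ15}; equal distances \cite{YY25} & all symmetric functions (Theorem \ref{th:ev})\\
\hline
$\EXACT_{k,l}^n$ & $l-k\in\{2,3\}$ \cite{AIN17}; $k=0$ or $(k,l)=(1,n-1)$ \cite{YY25} & all $l-k\ge2$ (Theorem \ref{th:kl})\\
\hline
\end{tabular}
\end{table}

The elementary step of our algorithms is known. It rests on the isometry of \cite{AIS13} that samples a pair of unequal bits, which \cite{AIN17} applied coherently in both directions. Deng et al.\ \cite{DHL26} use this step in a walk on matchings that computes $|x|$ with bounded error. Xu et al.\ \cite[Eq.~(7) and Table 2]{XRL26} state it in essentially the form of our Lemma \ref{lem:query}, together with the special cases of our first two moves that handle $l-k=2$.

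What is new is the way the steps are combined. The recursion of \cite{AIN17} aims directly at the two target weights. We instead eliminate weights in stages, from the middle outwards. Each stage is governed by a linear recurrence, and it can be carried out when certain quantities are nonnegative. We prove this for all parameters by comparison with explicit solutions of the recurrence. Odd gaps need a special last stage, and evasiveness needs an additional interference step between two partitions of the input.

\subsection{Organization}
Section \ref{sec:pre} fixes the model and the elementary moves. Section \ref{sec:mod} constructs the stages and applies them to $\Mod_m^n$. Section \ref{sec:ev} treats evasiveness, Section \ref{sec:kl} treats $\EXACT_{k,l}^n$, and Section \ref{sec:con} lists open questions.

\section{Preliminary}\label{sec:pre}
For $x\in\B^n$, put
\[
y_i=(-1)^{x_i},\qquad N=\frac n2,\qquad z=\frac12\sum_{i=1}^ny_i=N-|x|.
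\]
\begin{definition}[Exact quantum query complexity]
A query maps $\ket i$ to $y_i\ket i$ for $0\le i\le n$, where $y_0=1$, and acts trivially on the workspace. An algorithm alternates queries with input-independent unitaries and ends with a measurement. We write $Q_E(f)$ for the least number of queries with which an algorithm outputs $f(x)$ with probability 1 on every $x$.
\end{definition}
This oracle is equivalent to $\ket{i,b}\mapsto\ket{i,b\oplus x_i}$. Intermediate measurements can be deferred. Procedures acting on orthogonal subspaces can run side by side and share their queries.

\begin{Remark}
The algorithms of \cite{YY25} choose the modulus of the oracle to suit each subroutine, and modulus 2 gives our oracle. The lower bounds we cite use only that a query raises the degree of the amplitudes by at most one. Our theorems therefore hold in that setting as well.
\end{Remark}

\begin{definition}[Pair states]
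A \emph{level} is a number $M\ge0$ such that $j=N-M$ is a nonnegative integer. Its pair state is the unnormalized vector
\[
\ket{\Phi_M}=\sum_{\sigma}\ \prod_{(i,i')\in\sigma}\frac{y_i-y_{i'}}2\ \ket\sigma ,
\]
where $\sigma$ ranges over the sequences of $j$ disjoint pairs $(i,i')$ with $1\le i<i'\le n$.
\end{definition}
The vector $\ket{\Phi_N}$ is a fixed basis state, and $|z|$ is always a level. If $\sigma$ has a nonzero coefficient, each of its pairs holds two different bits, so the $2M$ unpaired signs sum to $2z$. Hence $\ket{\Phi_M}=0$ if $|z|>M$. If $|z|=M>0$, every unpaired $y_i$ equals the sign of $z$.

\begin{lemma}[cf.\ \cite{AIN17,DHL26,XRL26}]\label{lem:query}
For each level $M\ge1$, there is a one-query operation that maps, for all scalars $p$ and $q$,
\[
p\ket{\Phi_M}+q\ket{\Phi_{M-1}}\ \longmapsto\
\frac{zp+(M^2-z^2)q}{M}\ket{\Phi_M}+\frac{p-zq}{M}\ket{\Phi_{M-1}}.
\]
\end{lemma}
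\begin{proof}
We act separately on each sequence $\sigma$ of $N-M$ pairs, together with its extensions by one pair. All indices below range over the $2M$ positions outside $\sigma$. The map
\[
V\ket i=\frac1{\sqrt{2M}}\Big(\ket\sigma+\sum_{i'>i}\ket{\sigma,(i,i')}-\sum_{i'<i}\ket{\sigma,(i',i)}\Big)
\]
is an isometry, and we extend it to a unitary. If $\sigma$ has a nonzero coefficient, then
\[
V\sum_i(\lambda+\mu y_i)\ket i=\sqrt{\frac2M}\Big((M\lambda+z\mu)\ket\sigma+\mu\sum_{i<i'}\frac{y_i-y_{i'}}2\ket{\sigma,(i,i')}\Big).
\]
Up to a common factor, the part of the given state that belongs to $\sigma$ has this form with $\mu=q$ and $\lambda=(p-zq)/M$. Applying $V^{-1}$, a query and $V$ exchanges $\lambda$ and $\mu$, which gives the claim.
\end{proof}

\begin{definition}[Components]
For a level $M$, a real polynomial $P$ and $\mu\ge0$, the \emph{component} $\mu[M,P]$ is the vector $\sqrt\mu\,P(z)\ket{\Phi_M}$. Its \emph{mass} is $\mu$, and its \emph{time} is $N-M+\deg P$. A sum of components denotes their direct sum, so different summands carry orthogonal labels.
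\end{definition}
Rotating the labels converts between $\mu[M,P]+\mu'[M,P]$ and $(\mu+\mu')[M,P]$ without a query. Changing the sign of a component is also free.

Let $E$ be a real polynomial, let $\rho,c,\epsilon$ be real with $\epsilon\ne M^2$, and put $c'=M^2c/(M^2-\epsilon)$. We use three \emph{moves}:
\begin{align}
M^2[M,E]&\to[M,zE]+[M-1,E],\tag{M1}\label{M1}\\
\tfrac{(M^2-\rho)^2}{M^2}[M,zE]+\tfrac{\rho^2}{M^2}[M-1,E]&\to[M,(z^2-\rho)E]+[M-1,zE],\tag{M2}\label{M2}\\
\tfrac{(M^2-\epsilon)^2}{M^2}[M,(z^2-c')E]+\tfrac{\epsilon^2}{M^2}[M-1,zE]&\to[M,z(z^2-c-\epsilon)E]+[M-1,(z^2-c)E].\tag{M3}\label{M3}
\end{align}
They are the cases of Lemma \ref{lem:query} in which $(p,q)$ equals, respectively,
\[
(ME,\,0),\qquad \frac EM\big((M^2-\rho)z,\,-\rho\big),\qquad \frac EM\big((M^2-\epsilon)z^2-M^2c,\,-\epsilon z\big).
\]
To apply a move with \emph{multiplicity} $\mu\ge0$, we multiply all its masses by $\mu$. The masses on its left side must be present.

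\begin{lemma}\label{lem:time}
Suppose a sum of components is obtained from $[N,1]$ by finitely many moves. Then a quantum algorithm prepares this sum, and each component of time $t$ is ready after $t$ queries.
\end{lemma}
\begin{proof}
The inputs of a move have a common time $t$, and its outputs have time $t+1$. Perform all moves with input time $t$ side by side, using query $t+1$. Then all mass of a component of time $t$ is produced by query $t$, before any of it is consumed. The total consumed is at most the total produced, and the remainder is set aside.
\end{proof}

\section{Computing the Hamming weight modulo $m$ with Boolean queries}\label{sec:mod}
We first describe a single \emph{stage}. It has a level $\beta>0$, and its purpose is to remove the inputs with $|z|=\beta$ from all higher levels. Put $d=2\beta$. The stage starts from $\sum_{e\ge0}g_e[\beta+e,E]$, where $g_e=0$ for $e>N-\beta$. Set $h_e=b_e=0$ for $e>N-\beta$, and define, for decreasing $e$,
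\begin{equation}\label{eq:rec}
u_e=g_e+h_{e+1}\quad(e\ge0),\qquad
e(e+d)h_e=u_e,\quad e(e+d)b_e=h_e+b_{e+1}\quad(e\ge1).
\end{equation}
All these numbers are nonnegative. Finally, let $r_e=u_e-\beta^2b_{e+1}$.

\begin{lemma}\label{lem:stage}
If $r_e\ge0$ for all $e\ge1$, then moves transform $\sum_{e\ge0}g_e[\beta+e,E]$ into
\begin{equation}\label{eq:almost}
\sum_{e\ge2}b_e[\beta+e,(z^2-\beta^2)E]+\frac{(U-\beta^2)^2b_1}{U}[\beta+1,zE]+\Big(r_0+\frac{\beta^4b_1}U\Big)[\beta,E],
\end{equation}
where $U=(\beta+1)^2$. If also $r_0\ge0$, they transform it into
\begin{equation}\label{eq:full}
\sum_{e\ge1}b_e[\beta+e,(z^2-\beta^2)E]+b_1[\beta,zE]+r_0[\beta,E].
\end{equation}
\end{lemma}
\begin{proof}
We treat $e=N-\beta,\dots,1$ in turn. Write $M=\beta+e$ and $\Delta=M^2-\beta^2=e(e+d)$. We claim that level $M$ holds $r_e[M,E]+b_{e+1}[M,zE]$ when we reach it. This is true for $M=N$.

Apply \eqref{M1} with multiplicity $r_e/M^2$. By \eqref{eq:rec}, the mass of $[M,zE]$ becomes
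\[
\frac{r_e}{M^2}+b_{e+1}=\frac{u_e+\Delta b_{e+1}}{M^2}=\frac{\Delta^2b_e}{M^2}.
\]
Since $\Delta^2/M^2=\Delta-\beta^2+\beta^4/M^2$, the mass of $[M-1,E]$ becomes
\[
g_{e-1}+\frac{\Delta^2b_e}{M^2}-b_{e+1}=g_{e-1}+h_e-\beta^2b_e+\frac{\beta^4b_e}{M^2}=r_{e-1}+\frac{\beta^4b_e}{M^2}.
\]
If $r_{e-1}\ge0$, we can apply \eqref{M2} with $\rho=\beta^2$ and multiplicity $b_e$, which proves the claim for level $M-1$. The state is \eqref{eq:almost} just before the last use of \eqref{M2}, and \eqref{eq:full} just after it. If $\beta=N$, then $b_1=0$ and no move is needed.
\end{proof}

To control the sign of $r_e$, we compare with a solution that has no cutoff. A \emph{reference} is a family $(\bar g,\bar u,\bar h,\bar b)$ that satisfies \eqref{eq:rec} for all $e$, with $\bar u,\bar h,\bar b$ positive.

\begin{lemma}\label{lem:comp}
Suppose that either $\bar g\equiv0$, or $\bar g$ is positive and $g_e/\bar g_e$ is nonincreasing. Then $b_e/\bar b_e$ is nonincreasing, and for all $e\ge0$,
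\[
b_{e+1}\le\frac{\bar b_{e+1}}{\bar u_e}\,u_e,\qquad g_e\ge\frac{\bar g_e}{\bar u_e}\,u_e .
\]
\end{lemma}
\begin{proof}
Put $H_e=u_e/\bar u_e$ and $B_e=b_e/\bar b_e$. Both vanish for large $e$, and $H_e=h_e/\bar h_e$ for $e\ge1$.

If $\bar g\equiv0$, then $H_e=H_{e+1}+g_e/\bar u_e\ge H_{e+1}$. Otherwise, $H_e$ is a convex combination of $G_e=g_e/\bar g_e$ and $H_{e+1}$. By downward induction, $H_{e+1}\le G_{e+1}\le G_e$, and so $H_{e+1}\le H_e\le G_e$. In both cases $H$ is nonincreasing and the second inequality holds.

Likewise, $B_e$ is a convex combination of $H_e$ and $B_{e+1}$, so $B_{e+1}\le B_e\le H_e$ for $e\ge1$. Thus $B_{e+1}\le H_{e+1}\le H_e$ for $e\ge0$, which is the first inequality.
\end{proof}

For a level $\beta>0$, let $E_\beta=\prod_\alpha(z^2-\alpha^2)$, where $\alpha$ ranges over the levels with $0<\alpha<\beta$. Its degree is $2\beta-2$ for even $n$ and $2\beta-1$ for odd $n$. The \emph{standard stages} start from $[N,1]$ and treat the positive levels $\beta$ in increasing order, with $E=E_\beta$. Stage $\beta$ produces \eqref{eq:full} and sets aside its last two terms. The first sum is the input of stage $\beta+1$, so the new $g_e$ is the old $b_{e+1}$.

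\begin{lemma}\label{lem:std}
Every standard stage has $r_e\ge0$ for all $e\ge0$, and can therefore be carried out. If $n$ is odd, then moreover $r_0\ge3\beta^2b_1$, and $b_e/(e-1)!^2$ is nonincreasing.
\end{lemma}
\begin{proof}
The integer $d=2\beta$ has the parity of $n$. Substitution in \eqref{eq:rec} verifies the following references:
\[
\begin{array}{c|l|l}
&d\text{ odd}&d\text{ even}\\\hline
\bar b_e&(e-1)!^2&(e-1)!^2\,(4e+d)\\
\bar h_e&d\,(e-1)!\,e!&(e-1)!\,e!\,\big(4(d-1)e+d^2\big)\\
\bar u_e&d\,(e+d)\,e!^2&(e+d)\,e!^2\,\big(4(d-1)e+d^2\big)\\
\bar g_e&d(d-1)\,e!^2&(d-1)(d-2)\,e!^2\,(4e+d+2)
\end{array}
\]
The first stage has $d\in\{1,2\}$, so $\bar g\equiv0$. For $d\ge3$, the sequence $\bar g_e$ is a positive multiple of the sequence $\bar b_{e+1}$ for $d-2$. The monotonicity that Lemma \ref{lem:comp} gives for one stage is therefore its hypothesis for the next, and the lemma applies to every stage. For odd $d$ and even $d$, respectively,
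\[
\frac{\beta^2\bar b_{e+1}}{\bar u_e}=\frac d{4(e+d)}\le\frac14,
\qquad
\frac{\beta^2\bar b_{e+1}}{\bar u_e}=\frac{4e+4+d}{4e+4d}\cdot\frac{d^2}{4(d-1)e+d^2}\le1 .
\]
Hence $\beta^2b_{e+1}\le u_e/4$ in the odd case and $\beta^2b_{e+1}\le u_e$ in the even case.
\end{proof}

Algorithm \ref{alg:mod} computes $\Mod_n^n$. In it, $r_0$ and $b_1$ are the values belonging to stage $\beta$.

\begin{algorithm}[h]
\caption{Compute $\Mod_n^n$ with Boolean queries.}\label{alg:mod}
\KwIn{$x\in\B^n$.}
\KwOut{``constant'' if $x\in\{0^n,1^n\}$, and $|x|$ otherwise.}
\begin{enumerate}
\item Run all standard stages, obtaining $\sum_{\beta>0}\big(r_0[\beta,E_\beta]+b_1[\beta,zE_\beta]\big)$.
\item If $n$ is even, apply \eqref{M1} to each $r_0[\beta,E_\beta]$. If $n$ is odd, apply a Hadamard transform to the labels of each $\beta^2b_1[\beta,E_\beta]+b_1[\beta,zE_\beta]$, obtaining $\frac{b_1}2[\beta,(z+\beta)E_\beta]+\frac{b_1}2[\beta,(z-\beta)E_\beta]$.
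\item Measure the label of each component as soon as it is ready. At level $N$, output ``constant''. If the label determines $z$, output $N-z$. Otherwise, measure the pairs, query an unpaired bit to learn the sign of $z$, and output $N-z$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:modn}
Algorithm \ref{alg:mod} is correct and makes at most $n-1$ queries. Its final states on $0^n$ and $1^n$ agree up to sign.
\end{lemma}
\begin{proof}
Let $n$ be even. After step 2, the components are $[\beta,zE_\beta]$ and $[\beta-1,E_\beta]$, both of time $N+\beta-1\le n-1$. The first vanishes unless $|z|=\beta$, and the second vanishes unless $z=0$.

Let $n$ be odd. Step 2 is possible because $r_0\ge\beta^2b_1$. It is void for $\beta=N$, where $b_1=0$. For $\beta<N$, the component $[\beta,(z\pm\beta)E_\beta]$ is ready after $N+\beta\le n-1$ queries and vanishes unless $z=\pm\beta$. What remains of $[\beta,E_\beta]$ has time $N+\beta-1$ and vanishes unless $|z|=\beta$.

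In both cases, a sign is queried only when $|z|=\beta\le N-1$, after at most $n-2$ earlier queries. On a constant input, only the single component at level $N$ survives, and it is a real multiple of the fixed vector $\ket{\Phi_N}$.
\end{proof}

For general $m$ we split the input as in \cite{CMOW21,YY25}. We run Algorithm \ref{alg:mod} on $\lfloor n/m\rfloor$ disjoint blocks of $m$ bits and read the other bits. This takes $n-\lfloor n/m\rfloor=\qmod$ queries. Together with \eqref{eq:lbmod}, it proves Conjecture \ref{con:mod}.

\begin{theorem}\label{th:mod}
With the Boolean oracle, $Q_E(\Mod_m^n)=\qmod$ for all $1<m\le n$.
\end{theorem}

\section{Quantum evasiveness of symmetric functions}\label{sec:ev}
Yao and Ye \cite{YY25} save a query by cutting the input into two blocks. For unequal distances we use three blocks, and we let two choices of the blocks interfere.

\begin{lemma}\label{lem:ev}
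Let $f(x)=F(|x|)$. If $F(0)=F(s)$ and $F(n)=F(n-t)$ for some $1\le s,t\le n$, then $Q_E(f)\le n-1$.
\end{lemma}
\begin{proof}
If $s=n$ or $t=n$, then $F(0)=F(n)$ and Algorithm \ref{alg:mod} suffices.

If $s=t<n$, we follow \cite{YY25} and run Algorithm \ref{alg:mod} on blocks of sizes $s$ and $n-s$, using $n-2$ queries. If exactly one block is constant, reading one of its bits determines $|x|$. If both are constant, reading a bit of the second block tells whether $|x|\in\{0,s\}$ or $|x|\in\{n-s,n\}$.

Complementing the input exchanges $s$ and $t$, so we may now assume $s<t<n$.

\emph{The first $n-2$ queries.} Prepare the uniform superposition of all partitions $(A,B,C)$ of the positions into blocks of sizes $s$, $t-s$ and $n-t$. Run Algorithm \ref{alg:mod} on each block, using $n-3$ queries, and measure only whether all three blocks are constant. If they are not, measure everything and read one bit of each constant block. This determines $|x|$ within $n-1$ queries. If they are, query a bit of $C$ and measure its value $v$.

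Without a query, adjoin a pair $(i,j)$ in uniform superposition, taken from $B\times C$ if $v=0$ and from $A\times B$ if $v=1$. Call a label $(A,B,C,i,j)$ \emph{consistent} if $x$ is constant on each block and equals $v$ on $C$. By Lemma \ref{lem:modn}, the workspace is now in a fixed state, and the label register is supported on the consistent labels. Their amplitudes have equal magnitude, and their signs depend only on the three block values.

Exchanging the positions $i$ and $j$ throughout a label gives another label $(A',B',C',j,i)$. This pairs up the labels. Measure which pair occurs, and call its two members $L=(A,B,C,i,j)$ and $L'$.

\emph{The last query.} If $v=0$, let $a$ be a position in $A=A'$. If $v=1$, let $a$ be the dummy index 0. Put $\ket\pm=(\ket i\pm\ket j)/\sqrt2$. Apply
\[
\ket L\mapsto\frac{\ket++\ket a}{\sqrt2},\qquad\ket{L'}\mapsto\frac{\ket+-\ket a}{\sqrt2},
\]
make a query, and measure in the basis $\ket+$, $(\ket-\pm\ket a)/\sqrt2$.
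\begin{itemize}
\item If $x_i=x_j$, then $L$ and $L'$ are both consistent, with the same block values. Their amplitudes agree, so the outcome is $\ket+$. For $v=0$, both $B$ and $C$ are zero, so $|x|\in\{0,s\}$ and we output $F(0)$. For $v=1$, the blocks $A$ and $B$ have the same value, so $|x|\in\{n-t,n\}$ and we output $F(n)$.
\item If $x_i\ne x_j$ and only one label is consistent, the state after the query is proportional to $y_i\ket-+y_a\ket a$ for $L$, and to $y_j\ket-+y_a\ket a$ for $L'$. The outcome is not $\ket+$, so we learn that $x_i\ne x_j$. Consider the blocks of the consistent label. For $v=0$, the second block has value 1, and the outcome tells whether the first block agrees with it. For $v=1$, the outcome gives the value of the first block, and the second block has the opposite value. In both cases we know all three block values, and hence $|x|$.
\item If $x_i\ne x_j$ and both labels are consistent, then $v=1$ and $|A|=|B|=1$. Again the outcome is not $\ket+$. The rule of the previous case gives the correct weight $n-1$ for both remaining outcomes.\qedhere
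\end{itemize}
\end{proof}

Conversely, if $0^n$ or $1^n$ shares its value with no other input, an algorithm for $f$ computes OR or AND, and so needs $n$ queries \cite{BBC01}. This proves Conjecture \ref{con:ev}.

\begin{theorem}\label{th:ev}
Let $X$ be a finite set and let $f:\B^n\to X$ be symmetric. Then $Q_E(f)=n$ if and only if $f^{-1}(f(0^n))=\{0^n\}$ or $f^{-1}(f(1^n))=\{1^n\}$.
\end{theorem}

\section{Exact quantum query complexity of $\EXACT_{k,l}^n$}\label{sec:kl}
We begin with the case $k+l=n$. With $d=l-k$ and $\beta=d/2$, the task is to decide whether $|z|=\beta$ using $N+\beta-1$ queries.

Call a component \emph{accepting} if it vanishes whenever $|z|\ne\beta$, and \emph{rejecting} if it vanishes whenever $|z|=\beta$. A component is rejecting if its level is below $\beta$ or its polynomial is divisible by $z^2-\beta^2$. By Lemma \ref{lem:time}, it suffices to reach a sum of accepting and rejecting components, all of time at most $N+\beta-1$. The components set aside by a standard stage $\alpha<\beta$ are rejecting and have time at most $N+\alpha\le N+\beta-1$, so they need no further attention.

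\begin{lemma}\label{lem:even}
If $d\ge2$ is even, then $N+\beta-1$ queries suffice to decide whether $|z|=\beta$.
\end{lemma}
\begin{proof}
Run the standard stages up to and including $\beta$, and apply \eqref{M1} to $r_0[\beta,E_\beta]$. The component $[\beta,zE_\beta]$ is accepting. The components $[\beta-1,E_\beta]$ and $[\beta+e,(z^2-\beta^2)E_\beta]$ with $e\ge1$ are rejecting. Since $\deg E_\beta=2\beta-2$, all have time at most $N+\beta-1$.
\end{proof}

For odd $d$, the same procedure would cost one query too many. We therefore skip stage $\beta-1$ and supply its factor only at level $\beta$. The four closing moves below play the role that a separate five-bit subroutine plays for $d=3$ in \cite{AIN17}.

\begin{lemma}\label{lem:odd}
If $d\ge3$ is odd, then $N+\beta-1$ queries suffice to decide whether $|z|=\beta$.
\end{lemma}
\begin{proof}
Run the standard stages up to and including $\beta-2$; there are none if $d=3$. Apart from the components set aside, the state is $\sum_{e\ge-1}g_e[\beta+e,E]$, where $E=E_{\beta-1}$ has degree $d-3$. For $d\ge5$, Lemma \ref{lem:std} shows that $g_e/(e+1)!^2$ is nonincreasing for $e\ge-1$.

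\emph{The last stage.} Define $u_e,h_e,b_e,r_e$ from $(g_e)_{e\ge0}$ as in \eqref{eq:rec}. With $\ell_e=(d-2)(e+1)+1$, substitution verifies the reference
\[
\begin{aligned}
\bar b_e&=(e-1)!^2\,\big((e+1)^2-1/d\big),&\qquad \bar h_e&=(e-1)!\,(e+1)!\,\ell_e,\\
\bar u_e&=(e+d)\,e!\,(e+1)!\,\ell_e,& \bar g_e&=(d-2)(d-3)\,(e+1)!^2 .
\end{aligned}
\]
For $d=3$ we have $\bar g\equiv0$, so Lemma \ref{lem:comp} applies for every odd $d\ge3$. The ratio $\ell_e/(e+2)=d-2-\frac{d-3}{e+2}$ is nondecreasing. Hence, for $e\ge1$,
\[
\frac{\beta^2\bar b_{e+1}}{\bar u_e}\le\frac{d^2}{4(e+d)}\cdot\frac{e+2}{e+1}\cdot\frac{e+2}{\ell_e}\le\frac{9d^2}{8(d+1)(2d-3)}\le1,
\]
where the last step is $7d^2-8d-24\ge0$. So $r_e\ge0$ for $e\ge1$. At $e=0$, Lemma \ref{lem:comp} gives
\begin{equation}\label{eq:zero}
\beta^2b_1\le\frac{4d-1}{4d-4}\,u_0,\qquad g_0\ge\frac{(d-2)(d-3)}{d(d-1)}\,u_0 .
\end{equation}
The number $r_0$ may be negative, so we stop at \eqref{eq:almost}. Put
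\[
U=(\beta+1)^2,\qquad D=\beta^2,\qquad c=(\beta-1)^2,\qquad\epsilon=D-c=d-1,\qquad c'=\frac{Uc}{U-\epsilon}.
\]
The first sum in \eqref{eq:almost} is rejecting and has time at most $N+\beta-3$. It remains to process
\[
\frac{(U-D)^2b_1}U[\beta+1,zE]+\Big(u_0-Db_1+\frac{D^2b_1}U\Big)[\beta,E]+g_{-1}[\beta-1,E].
\]

\emph{The closing moves.} If $\beta=N$, then $b_1=0$ and the first and third moves are void.
\begin{enumerate}
\item Apply \eqref{M2} at level $\beta+1$ with $\rho=c'$ and multiplicity $b'=b_1(U-\epsilon)^2/U^2$. Since $U-c'=U(U-D)/(U-\epsilon)$, this uses all of $[\beta+1,zE]$. It uses mass $b_1c^2/U$ of $[\beta,E]$ and leaves
\[
r=u_0-\theta Db_1,\qquad\text{where }\ \theta=1-\frac{D^2-c^2}{UD}.
\]
We have $1-\theta\ge\frac\epsilon U=\frac{4(d-1)}{(d+2)^2}\ge\frac3{4d-1}$, where the last step is $13d^2-32d-8\ge0$. Thus $\theta\le\frac{4d-4}{4d-1}$, and $r\ge0$ by \eqref{eq:zero}.

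\item Apply \eqref{M1} at level $\beta$ with multiplicity $r/D$. This uses all of $[\beta,E]$. Now $[\beta,zE]$ has mass $b'+r/D$, and $[\beta-1,E]$ has mass $g_{-1}+r/D$.

\item Apply \eqref{M3} at level $\beta+1$ with multiplicity $b_1/U$. This uses all of $b'[\beta+1,(z^2-c')E]$. It also uses mass $b_1\epsilon^2/U^2$ of $[\beta,zE]$, which is at most $b'$ because $U-2\epsilon=(\beta-1)^2+2>0$. The mass of $[\beta,zE]$ that remains is
\[
r'=\frac rD+b_1\Big(1-\frac{2\epsilon}U\Big)=\frac{u_0}D-\frac{\epsilon^2b_1}{UD}\le\frac{u_0}D .
\]

\item Apply \eqref{M2} at level $\beta$ with $\rho=c$ and multiplicity $r'D/\epsilon^2$. This uses all of $[\beta,zE]$ and mass $r'c^2/\epsilon^2$ of $[\beta-1,E]$. That mass is present provided
\[
g_{-1}+\frac rD\ge\frac{c^2}{D\epsilon^2}\,u_0 .
\]
For $d\ge5$, \eqref{eq:zero} gives $g_{-1}\ge g_0\ge\frac3{10}u_0$, while $\frac{c^2}{D\epsilon^2}=\frac{(d-2)^4}{4d^2(d-1)^2}<\frac14$. For $d=3$ we have $\theta=\frac{29}{45}$ and $\frac{c^2}{\epsilon^2}=\frac1{64}$, and \eqref{eq:zero} gives $r\ge(1-\frac{29}{45}\cdot\frac{11}8)u_0=\frac{41}{360}u_0\ge\frac1{64}u_0$.
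\end{enumerate}
These moves leave the accepting component $[\beta,(z^2-c)E]=[\beta,E_\beta]$ and the rejecting components $[\beta+1,z(z^2-D)E]$, $[\beta-1,zE]$ and $[\beta-1,E]$. Since $\deg E=2\beta-3$, all have time at most $N+\beta-1$.
\end{proof}

For general $k$ and $l$ we pad the input as in \cite{AIN17}. After complementing the input if necessary, we have $n-k\ge l$. Append $n-k-l$ ones. The new length is $n'=2n-k-l$, and the accepted weights are $n-l$ and $n-k$. They sum to $n'$ and differ by $d=l-k$. By Lemmas \ref{lem:even} and \ref{lem:odd}, $(n'+d)/2-1=n-k-1$ queries suffice. Together with \eqref{eq:lbkl}, this proves Conjecture \ref{con:kl}.

\begin{theorem}\label{th:kl}
For all $0\le k<l\le n$ with $l-k\ge2$,
\[
Q_E(\EXACT_{k,l}^n)=\max\{n-k,l\}-1 .
\]
\end{theorem}

\section{Conclusion}\label{sec:con}
We have determined the exact quantum query complexity of $\EXACT_{k,l}^n$ for every gap of at least two and of $\Mod_m^n$ with the Boolean oracle, and we have identified all evasive symmetric functions. Two questions remain open.
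\begin{itemize}
\item What is $Q_E(\EXACT_{k,k+1}^n)$? It equals $\max\{n-k,k+1\}$ or is one less. The larger value holds for $n=2k+1\ge3$ \cite{AIN17} and for $\EXACT_{3,4}^5$ \cite{XZW26}, and the smaller one for $k=0$ and $n\ge3$ \cite{AIS13}. Our results do not decide the general case.
\item Can stages that skip several levels give optimal algorithms for larger sets of accepted weights?
\end{itemize}

\end{document}
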